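\documentstyle[preprint,aps,prb]{revtex}
\begin{document}
\draft
\title{Exact Limits on the Magnetic Effects of Pinholes in Fe/Si
Trilayers and Multilayers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}

The magnetization curve of two equal, thin, antiferromagnetically
coupled layers is bounded for every arrangement of ferromagnetic
bridges through the spacer.  Bridges raise the curve but never steepen
it, so the remanence bounds their effect at all fields.  For bilinear
coupling, the true coupling strength lies between the saturation-field
estimate and that estimate divided by $1-M_r/M_s$, and both limits are
sharp.  Bridges can imitate a given concave curve if and only if its
initial slope is at most $M_s/H_s$.  In particular, they can imitate a
biquadratic coupling $J_2>0$ if and only if $J_2\ge 3J_1/2$.  Bounds
are also derived for layers of any thickness.  The results carry over
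to superlattices whose bridges thread the stack or are finely
dispersed, but not to general superlattices.

\end{abstract}
\clearpage

Antiferromagnetically (AF) coupled Fe/Si multilayers often have a large
remanent magnetization.  Chaiken, Michel and Wang found that it is
correlated with poor layering.\cite{chaiken} They attributed it to
defects, perhaps pinholes, and recommended the saturation field as the
measure of the coupling.  Later studies explained the loops by
biquadratic coupling,\cite{fullerton} traced that coupling to loose
spins,\cite{strijkers} or showed that it can be imitated by variations
of the coupling through the stack.\cite{kohlhepp}

Pinholes have been modeled for particular
geometries,\cite{bobo,fulghum,schepper} and the calculated curves can
resemble those of biquadratic coupling.\cite{bobo} The geometry in a
real film is unknown, however, so such calculations can neither exclude
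pinholes nor bound the error they cause.  The approach taken here is to
derive inequalities that hold for all geometries at once.  They put a
sharp error bar on the saturation-field method and give a test of the
pinhole hypothesis with no adjustable parameters.  The work is
theoretical, and all data quoted are from Ref.~\onlinecite{chaiken}.

\section{Theoretical Methods}

Two Fe layers have the same thickness $t$, magnetization $M_s$ and
exchange stiffness $A$.  Their directions are unit vectors
${\bf m}_1(x)$ and ${\bf m}_2(x)$, which enclose an angle
$\phi(x)\in[0,\pi]$.  Variation through the thickness is neglected
until Sec.~\ref{thick}.  The film is periodic in the plane with an
arbitrary period, and $\langle\cdot\rangle$ denotes the area average.
In a field $H$ along the in-plane direction ${\bf e}$, the energy per
area is
\begin{equation}
E=\Big\langle \sum_{i=1}^2\left(At|\nabla{\bf m}_i|^2
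-M_stH\,{\bf e}\cdot{\bf m}_i\right)
+J_1\cos\phi+J_2\cos^2\phi+B(x,\phi)\Big\rangle .
\label{energy}
\end{equation}
The intrinsic couplings $J_1>0$ and $J_2\ge0$ are constants.  In-plane
anisotropy and the stray fields of the in-plane texture are omitted.
An easy-plane shape anisotropy would change nothing, since the ground
states found below lie in the plane.

Pinholes enter in two ways.  First, the layers may be merged on an
arbitrary measurable set $P$, where $\phi=0$.  Second, they may be
joined by bridges that twist:
\begin{equation}
B(x,\phi)=\sum_{n\ge2}\rho_n(x)\,n^2\left[1-\cos(\phi/n)\right]
+\frac12\rho_\infty(x)\,\phi^2 .
\label{bridge}
\end{equation}
The densities $\rho$ are arbitrary nonnegative functions with a bounded
sum.  The $n$th term describes chains of $n$ equal ferromagnetic bonds.
The case $n=2$, a moment tied equally to both layers, is a loose
spin\cite{loose} at zero temperature.  The last term describes small
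continuous necks of any shape, whose twist angle obeys a linear
equation.  The moment of the bridges themselves is neglected.

Let $m(H)=M/M_s$ be the ground-state magnetization, $\chi=dm/dH$ its
slope, $m_r=m(0^+)$ the remanence, and $H_s$ the least field at which
$m=1$.  The trivial case $m_r=1$ is excluded.  The same film without
pinholes has the curve $m_0(H)$ and the slope $\chi_0(H)$.  The curves
will turn out to be locally Lipschitz, so inequalities for $\chi$ hold
almost everywhere and may be integrated.

The convenient variables are
\begin{equation}
\theta=\frac{\phi}{2},\quad u=1-\cos\theta,\quad
b(x,u)=\frac{B}{2M_st},\quad D=\frac{2A}{M_s},\quad
H_0=\frac{2J_1}{M_st},\quad \beta=\frac{2J_2}{J_1}.
\end{equation}
Here $0\le u\le1$ and $b(x,0)=0$, and $b'=\partial b/\partial u$ is
nonnegative and bounded.  The general results use only one further
property of the bridges:
\begin{equation}
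b'\ \mbox{is nondecreasing in $u$, and}\ (2-u)\,b'\
\mbox{is nonincreasing in $u$.}
\label{property}
\end{equation}
To verify it, put $a=2/n\le1$.  For the $n$th term the two functions
are proportional to $\sin a\theta/\sin\theta$ and
$\sin a\theta\,\cot(\theta/2)$.  Their logarithmic derivatives are
$a\cot a\theta-\cot\theta$ and $a\cot a\theta-1/\sin\theta$.  These
have the required signs because
$\cot\theta\le a\cot a\theta\le1/\theta\le1/\sin\theta$.  The
continuous neck is the limit $a\to0$.

\section{Ground-State Characterization}

{\em For any pinhole pattern, the ground state is determined by a
strictly convex problem for $u$.}  The triangle inequality on the
sphere gives $|\nabla\phi|\le|\nabla{\bf m}_1|+|\nabla{\bf m}_2|$, and
hence $|\nabla{\bf m}_1|^2+|\nabla{\bf m}_2|^2\ge2|\nabla\theta|^2$.
Also ${\bf e}\cdot({\bf m}_1+{\bf m}_2)\le2\cos\theta$.  Both become
equalities when the layers lie in the plane at angles $\pm\theta(x)$ to
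the field.  For $H>0$, therefore, $m=1-\langle u_H\rangle$, where $u_H$
minimizes
\begin{equation}
{\cal E}_H[u]=\Big\langle \frac D2|\nabla\theta|^2+b(x,u)
+\int_0^u\left[H-h(1-v)\right]dv\Big\rangle
\label{reduced}
\end{equation}
subject to $u=0$ on $P$, and
\begin{equation}
h(c)=H_0\,c\left[1+\beta(2c^2-1)\right].
\end{equation}
The functional ${\cal E}_H$ is the energy measured from the saturated
state, divided by $2M_st$.  A minimizer with $\theta$ in the Sobolev
space $H^1$ exists by weak lower semicontinuity.

The function $h$ is convex on $[0,1]$ and $h(0)=0$.  The pinhole-free
curve is given by $h(m_0)=H$ for $0<H<h(1)$, and by $m_0=1$ at higher
fields.  Replacing $u$ by $\min(u,1-m_0)$ does not raise the first two
terms of Eq.~(\ref{reduced}), and it lowers the third wherever it
changes $u$.  Thus
\begin{equation}
0\le u_H\le1-m_0(H).
\label{range}
\end{equation}
For $H<h(1)$, the third term has on this range the second derivative
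$h'(1-u)\ge h'(m_0)=1/\chi_0(H)$.  The second term is convex by
Eq.~(\ref{property}).  The first is convex because
\begin{equation}
|\nabla\theta|^2=|\nabla u|^2/\sigma(u),\qquad \sigma(u)=u(2-u),
\label{perspective}
\end{equation}
where $\sigma$ is concave, while $|{\bf p}|^2/\sigma$ is jointly convex
in $({\bf p},\sigma)$ and decreasing in $\sigma$.  (The quotient is
taken to be zero where $u=0$.)  This convexity of the exchange energy
is known from uniqueness proofs for N\'eel walls.\cite{muratov} It
follows that $u_H$ is unique, and that every admissible $u$ in the
range (\ref{range}) satisfies
\begin{equation}
{\cal E}_H[u]-{\cal E}_H[u_H]\ge
\frac{\langle(u-u_H)^2\rangle}{2\chi_0(H)} .
\label{strong}
\end{equation}

For $J_2=0$ the last term of Eq.~(\ref{reduced}) is
$\frac12H_0(u-\delta)^2$ plus a constant, with $\delta=1-H/H_0$.  For
$0\le H<H_0$ the minimizer then obeys
\begin{equation}
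D\langle\nabla\theta\cdot\nabla\eta\rangle
=\langle f_\delta(u)\,\eta\sin\theta\rangle,\qquad
f_\delta(u)=H_0(\delta-u)-b'(x,u),
\label{euler}
\end{equation}
for all bounded $\eta\in H^1$ that vanish on $P$.  The limits
$0\le\theta\le\pi/2$ do not restrict $\eta$.  Indeed, if $b$ is
continued linearly to $u=2$, any real $\theta$ can be folded into
$[0,\pi]$ and truncated at $\pi/2$ without raising the energy.

\section{Magnetic Characterization}

{\em Pinholes never steepen the magnetization curve.  For every pattern
and every $J_2\ge0$,}
\begin{equation}
0\le\chi(H)\le\chi_0(H),\qquad
0\le m(H)-m_0(H)\le m_r-m_0(0^+).
\label{main}
\end{equation}
For $H\ge h(1)$ both films are saturated, so take $H<h(1)$ and $H'>H$.
The functional ${\cal E}_{H'}={\cal E}_H+(H'-H)\langle u\rangle$ has
the same convexity as ${\cal E}_H$ on the range (\ref{range}), and that
range contains $u_{H'}$.  Apply Eq.~(\ref{strong}) to each functional,
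with the minimizer of the other as the trial function, and add.  With
$\xi=u_H-u_{H'}$ the result is
\begin{equation}
(H'-H)\,\chi_0(H)\,\langle\xi\rangle\ge\langle\xi^2\rangle
\ge\langle\xi\rangle^2 .
\label{add}
\end{equation}
Since $\langle\xi\rangle=m(H')-m(H)$, this proves the bound on $\chi$.
The difference $m-m_0$ is therefore nonincreasing, and it is
nonnegative by Eq.~(\ref{range}).  A curve with 5\% remanence is thus
within $0.05\,M_s$ of the intrinsic curve at every field.

{\em For bilinear coupling, every tangent to the curve below saturation
brackets the intrinsic coupling:}
\begin{equation}
H+\frac{1-m(H)}{\chi(H)}\ \le\ H_0\ \le\ \frac1{\chi(H)} .
\label{tangent}
\end{equation}
The right-hand inequality is Eq.~(\ref{main}) with $\chi_0=1/H_0$.  For
the left-hand one, take $H<H'<H_0$ and set
$\lambda=(H_0-H')/(H_0-H)$.  Write $u=u_H$ and $w=u_{H'}$, and let
$\theta$, $\psi$ and $\tilde\theta$ be the angles that belong to $u$,
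$w$ and $\lambda u$.  The pointwise bound $w\le\lambda u$ will be
proved in three steps.

First, $w\le u$.  This follows from the identity
\begin{equation}
{\cal E}_H[\max(u,w)]+{\cal E}_{H'}[\min(u,w)]
={\cal E}_H[u]+{\cal E}_{H'}[w]-(H'-H)\langle(w-u)_+\rangle ,
\end{equation}
because $u$ and $w$ are minimizers.

Second, $\tilde\theta$ is a supersolution at the field $H'$.  It is a
smooth function $\Phi$ of $\theta$, with
\begin{equation}
\Phi'\sin\theta=k\sin\tilde\theta,\qquad (\Phi')^2=\lambda k,\qquad
k=\frac{2-u}{2-\lambda u}.
\end{equation}
The factor $k$ decreases with $u$, so $\Phi''\le0$ and
$k\ge1/(2-\lambda)\ge\lambda$.  Equation~(\ref{property}) gives
$b'(\lambda u)\ge k\,b'(u)$, and Eq.~(\ref{range}) gives $u\le\delta$.
Together these imply $kf_\delta(u)\ge f_{\lambda\delta}(\lambda u)$.
For $\eta\ge0$, using $\Phi'\eta$ as the test function in
Eq.~(\ref{euler}) now yields
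\begin{eqnarray}
D\langle\nabla\tilde\theta\cdot\nabla\eta\rangle
&=&D\langle\nabla\theta\cdot\nabla(\Phi'\eta)\rangle
-D\langle\Phi''\eta|\nabla\theta|^2\rangle\nonumber\\
&\ge&\langle f_{\lambda\delta}(\lambda u)\,\eta\sin\tilde\theta\rangle .
\label{super}
\end{eqnarray}

Third, the two angles are compared in the manner of Brezis and
Oswald.\cite{brezis} Let $\zeta=(w-\lambda u)_+$.  Use
$\eta=\zeta/\sin\psi$ in the equation for $\psi$, and
$\eta=\zeta/\sin\tilde\theta$ in Eq.~(\ref{super}), both taken as zero
where $\zeta=0$.  By the first step $\psi/\tilde\theta$ is bounded
above and below where $\zeta>0$.  Both test functions are therefore
Lipschitz in $(\psi,\tilde\theta)$, and so are admissible.  Subtraction
gives
\begin{equation}
D\langle Q\rangle\le
\langle[f_{\lambda\delta}(w)-f_{\lambda\delta}(\lambda u)]\zeta\rangle
\le-H_0\langle\zeta^2\rangle ,
\end{equation}
where $Q=\nabla\psi\cdot\nabla(\zeta/\sin\psi)
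-\nabla\tilde\theta\cdot\nabla(\zeta/\sin\tilde\theta)$.  Only the set
$\zeta>0$ contributes.  On it put ${\bf p}=\nabla\psi/\sin\psi$ and
${\bf r}=\nabla\tilde\theta/\sin\tilde\theta$.  Since
$\zeta=\cos\tilde\theta-\cos\psi$ there, differentiation gives
\begin{equation}
2Q=(\sin^2\psi+\sin^2\tilde\theta)\,|{\bf p}-{\bf r}|^2
+\zeta^2\left(|{\bf p}|^2+|{\bf r}|^2\right)\ge0 .
\end{equation}
Hence $\zeta=0$.  Averaging $w\le\lambda u$ shows that $(1-m)/(H_0-H)$
is nonincreasing, which is the left-hand inequality of
Eq.~(\ref{tangent}).

Integration from zero field gives
$m_r+(1-m_r)H/H_0\le m\le m_r+H/H_0$ for $H\le H_0$.  In terms of the
saturation field,
\begin{equation}
\frac{M_stH_s}{2}\ \le\ J_1\ \le\ \frac{M_stH_s}{2(1-m_r)} .
\label{bracket}
\end{equation}
Eliminating the unknown $H_0$ instead leaves a condition on the
measured curve alone:
\begin{equation}
S\equiv H_s\,\sup_H\chi(H)\le1 .
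\label{test}
\end{equation}

For concave curves this condition is also sufficient.  {\em Let
$\mu(H)$ be continuous, concave and nondecreasing, with
$0\le\mu(0)<1$, and let it saturate at $H_s$.  Then $\mu$ is a uniform
limit of curves of bilinear films with pinholes and coupling field
$H_0$ if and only if}
\begin{equation}
H_s\le H_0\le1/\mu'(0^+).
\label{iff}
\end{equation}
The condition is necessary because saturation by the field $H_0$ and
the Lipschitz bound $1/H_0$ both survive a limit.  Letting $H_0$ vary
along the sequence gives no further curves, as one sees by passing to a
subsequence.

For sufficiency use only bridges with $n=2$, so that $b=g(x)u$.  By
Eq.~(\ref{iff}), $H_0\mu'(H^+)$ is nonincreasing, is at most 1, and
vanishes for $H\ge H_0$.  One can therefore choose $0\le g\le H_0$ so
that $H_0-g>H$ on an area fraction $H_0\mu'(H^+)$, for every $H\ge0$.
If $D$ were zero, the minimizer would be $u^*=(H_0-g-H)_+/H_0$, with
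\begin{equation}
\langle u^*\rangle=\int_H^\infty\mu'(H')\,dH'=1-\mu(H).
\end{equation}
Enlarging the pattern by a factor $L$ replaces $D$ by $D/L^2$.  Smooth
trial angles approximating that of $u^*$ show that the minimum energy
tends to its $D=0$ value as $L\to\infty$.  Equation~(\ref{strong}) for
$D=0$ then shows that the minimizers tend to $u^*$ in mean square.  The
curves converge uniformly because their slopes are uniformly bounded.
Taking $\mu$ to be a straight line shows that no side of
Eq.~(\ref{tangent}) or Eq.~(\ref{bracket}) can be improved.

{\em Pinholes in a bilinear film can imitate a biquadratic coupling
$J_2>0$ if and only if $J_2\ge3J_1/2$.}  The curve to be imitated is
$m_0$, which is concave and saturates at $H_0(1+\beta)$.  Its remanence
is zero for $\beta\le1$ and $[(\beta-1)/2\beta]^{1/2}$ for $\beta>1$.
Evaluating $h'$ at that point gives its value of $S$:
\begin{equation}
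S_0=\frac{1+\beta}{1-\beta}\quad(\beta<1),\qquad
S_0=\frac{1+\beta}{2(\beta-1)}\quad(\beta>1),
\label{szero}
\end{equation}
with $S_0=\infty$ at $\beta=1$.  For $\beta>0$, $S_0\le1$ holds exactly
when $\beta\ge3$, that is, when the remanence is at least $1/\sqrt3$.

Below this threshold the mismatch can be large.  At $J_2=J_1/2$, where
intrinsic remanence sets in, $m_0=(H/H_s)^{1/3}$.  Suppose that a
bilinear film with pinholes stays within $\epsilon$ of this curve.  Its
coupling field must be at least $(1-\epsilon)^3H_s$, so its
magnetization is at most $\epsilon+H/[(1-\epsilon)^3H_s]$.  Comparison
at $H/H_s=[(1-\epsilon)^3/3]^{3/2}$ gives
$27\epsilon^2\ge(1-\epsilon)^3$.  The mismatch therefore exceeds 15\%
of $M_s$.

When pinholes and biquadratic coupling are both present,
Eq.~(\ref{main}) gives $S\le S_0$.  By Eq.~(\ref{szero}), a measured
value $S>1$ then implies
\begin{equation}
\frac{J_2}{J_1}\ge\frac{S-1}{2(S+1)},\qquad
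m_0(0^+)\le\frac1{\sqrt{2S+1}} .
\end{equation}
The first inequality gives a biquadratic coupling that no pinhole
pattern can account for.  Any remanence above the second limit must be
extrinsic.

\section{Thick Layers and Superlattices}
\label{thick}

Thick layers twist along the film normal, which also curves the
loop.\cite{wadge} To include this, let $z\in(0,t)$ be the distance from
the spacer, and let $\phi(x,z)$ be the angle between mirror-image
points of the two layers.  The coupling, the bridges and the constraint
on $P$ act at $z=0$.  Brackets now denote the average over that plane,
and a bar denotes the volume average.  For $J_2=0$ the reduction above
gives $m=1-\overline u$ and
\begin{equation}
{\cal E}_H=R+H\overline u+\frac{H_0}2\langle u^2-2u\rangle,\qquad
R=\frac D2\,\overline{|\nabla\theta|^2}+\langle b\rangle .
\end{equation}

{\em At any thickness, a bilinear film with pinholes obeys}
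\begin{equation}
S\le q\coth q+\frac43q^2,\qquad q^2=\frac{M_sH_st^2}{2A}.
\label{thicktest}
\end{equation}
With $c=1-u$, the function $\sigma/(4-\sigma)=(1-c^2)/(3+c^2)$ has the
second derivative $-24(1-c^2)/(3+c^2)^3\le0$.  The argument following
Eq.~(\ref{perspective}) therefore shows that
$|\nabla\theta|^2-\frac14|\nabla u|^2$ is convex.  The minimizer is
again unique, and Eq.~(\ref{add}) is replaced by
\begin{equation}
(H'-H)\,\overline\xi\ \ge\ H_0\langle\xi^2\rangle
+\frac D4\,\overline{|\nabla\xi|^2}\ \ge\
\frac{\overline\xi^{\,2}}{1/H_0+4t^2/(3D)} .
\end{equation}
The last step is the Schwarz inequality applied to
$\overline\xi=\langle\xi\rangle+\overline{(t-z)\partial_z\xi}$.  Thus
$\chi\le1/H_0+4t^2/(3D)$.  Next put $y=2\sin(\theta/2)$ and
$q_H=t\sqrt{H/D}$.  Then
\begin{equation}
2{\cal E}_H\ge\overline{D(\partial_zy)^2+Hy^2}-H_0\langle y^2\rangle
\ge\left(\frac{H\tanh q_H}{q_H}-H_0\right)\langle y^2\rangle ,
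\end{equation}
since the least value at given $y(x,0)$ is attained by
$y\propto\cosh[q_H(1-z/t)]$.  The film is saturated whenever the
coefficient on the right is nonnegative.  Hence $H_s/H_0\le q\coth q$,
and Eq.~(\ref{thicktest}) follows.  The constant $4/3$ is not claimed
to be optimal.

{\em At any thickness, the area $W=\int_0^\infty(1-m)\,dH$ above the
curve brackets the bilinear coupling:}
\begin{equation}
(1-m_r)^2\ \le\ \frac{M_stW}{J_1}\ \le\ \frac2\pi\arccos m_r .
\label{area}
\end{equation}
The minimum of ${\cal E}_H$ has the derivative $1-m$ and vanishes at
saturation, so $W=H_0\langle u-u^2/2\rangle-R$ in the zero-field state.
Varying that state by $\eta=\tan(\theta/2)$ gives
\begin{equation}
D\,\overline{|\nabla\theta|^2/(1+\cos\theta)}+\langle ub'\rangle
=H_0\langle u-u^2\rangle .
\end{equation}
Equation~(\ref{property}) implies $b\le ub'\le2ub'(0)\le2b$, so the
left side lies between $R$ and $2R$.  Consequently
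$\langle u\rangle^2\le\langle u^2\rangle\le2W/H_0\le\langle u\rangle$.

It remains to relate $\langle u\rangle$ to $m_r$.  At zero field
$\theta$ is harmonic, with $\partial_z\theta=0$ at $z=t$.  Its profile
at each depth is therefore the convolution of the interface profile
with a positive kernel of unit weight.  Since the cosine is concave on
$[0,\pi/2]$, Jensen's inequality gives
$\langle\cos\theta\rangle\le m_r\le\cos\langle\theta\rangle$.  Together
with $u\le2\theta/\pi$ this yields
$1-m_r\le\langle u\rangle\le(2/\pi)\arccos m_r$, which proves
Eq.~(\ref{area}).

If all pinholes are merged regions or continuous necks, the lower limit
in Eq.~(\ref{area}) improves to $F(m_r)$, where
$F(c)=1-c^2-c\sqrt{1-c^2}\arccos c$.  In this case $R$ is quadratic in
$\theta$, and the variation $\eta=\theta$ gives
$2W/H_0=\langle F(\cos\theta)\rangle$.  With $s=\sin\theta$ one finds
$F''=2\theta c/s+c(\theta-sc)/s^3\ge0$ and $F'(1)=0$.  Thus $F$ is
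convex and decreasing, and $\langle F\rangle\ge F(m_r)$.  Equality
holds for uniform $\rho_\infty$.  At 5\% remanence, $J_1/(M_stW)$ lies
between 1.03 and 1.11 in general, and below 1.09 for these pinholes.

{\em All of the results hold for a superlattice with the same pinhole
pattern in every spacer, with $t$ replaced by half the Fe thickness.}
End effects are removed here by closing an even number $N$ of layers
into a ring.  Cutting each layer at its midplane writes the energy as a
sum of $N$ trilayer energies.  Alternating angles $\pm\theta$ minimize
all of them at once, which proves the statement.

For thin layers the same is true in the limit of finely dispersed
bridges, if $P$ is empty and the spacers share only their mean
densities $\langle\rho_n\rangle$.  Shrinking the patterns sends
$D/L^2\to\infty$, which forces each layer to become uniform.  The
minimum energy then tends to that for uniform densities.  It is concave
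in $H$, so its derivative converges as well.

Some such hypothesis is necessary.  Merging the layers completely in
blocks of $j$, with $N$ a multiple of $2j$, gives a straight curve that
has no remanence and saturates at $H_0/j$.  Large patches of equal area
with $j=1$ and $j=2$ give a limiting curve with $S=3/2$.  Equations
(\ref{bracket}) and (\ref{test}) can therefore both fail in a general
stack, in line with the depth variations found by Kohlhepp {\em et
al.}\cite{kohlhepp}

\section{Discussion}

The 60-repeat film on MgO of Ref.~\onlinecite{chaiken} has
$H_s=9.75$~kOe, $M_s=1271$~emu/cm$^3$, $m_r=0.07$ and nominally
40\,\AA\ Fe layers.  Suppose, as in that work, that the coupling is
bilinear and the layers do not twist.  If the pinholes thread the stack
or are finely dispersed, Eq.~(\ref{bracket}) places $J_1$ between 1.24
and 1.33~erg/cm$^2$.  For a film with 58\% remanence, such as the one
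on glass, the two limits differ by a factor of 2.4.  The saturation
field is thus guaranteed to measure the coupling only when the
remanence is small.

Evenly spread bridges cannot account for both films if they share one
bilinear coupling.  For uniform $b$, Eq.~(\ref{euler}) gives
$H_s=H_0-b'(0)$ and $H_0m_r=b'(1-m_r)$, and Eq.~(\ref{property}) bounds
the latter by $2b'(0)/(1+m_r)$.  Hence $H_s\le H_0[1-m_r(1+m_r)/2]$.
The film on MgO requires $H_0\le10.5$~kOe, so the film on glass would
saturate below 5.7~kOe.  The two saturation fields were instead
reported to appear similar.

Large, independent shorts offer one reading of the films on
Al$_2$O$_3$.  Suppose that within each large patch of an open stack,
every spacer is merged independently with probability $1/2$.  At
remanence the patch is collinear and its moment is a sum of $N$ random
signs, so $m_r=2^{-N}N!/[(N/2)!]^2$ for even $N$.  This is 50\% for a
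trilayer and 11.7\% for 46 repeats, compared with the observed values
of about 50\% and 10\%.  Two samples are too few to establish this
explanation.

A symmetric trilayer that violates Eq.~(\ref{thicktest}) cannot be
described by uniform bilinear coupling and the pinholes considered
here.  The violation does not identify the missing ingredient.
Thermally disordered loose spins\cite{loose,strijkers} and lateral
fluctuations of $J_1$\cite{fluct} lie outside the hypotheses.  So does
a bridge whose twist is concentrated in one weak bond, which acts as a
local change of $J_1$, and magnetic alloy spacers\cite{abert} may
contain such bonds.  The bounds also refer to equilibrium curves
without in-plane anisotropy.  They are therefore only approximate for
epitaxial films, and should not be applied where the anisotropy field
is comparable to $H_s$.

Within these limits, the extrinsic origin of the remanence can be
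tested without knowing where the pinholes are.  The remanence bounds
the error that they cause, and the steepest slope of the loop decides
whether they can explain a concave curve.  Future studies should report
that slope together with $H_s$ and $m_r$, preferably for thin symmetric
trilayers and as a function of temperature.  If ordered bridges alone
produce the low-temperature remanence of Fe/Si, the low-temperature
loops must satisfy Eq.~(\ref{thicktest}).

\end{document}
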